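\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\set}[1]{\left\{#1\right\}}

\begin{document}
\title{Lines of grids and dense values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Shapira gives conditions under which a continuous function on Euclidean space takes a dense set of values on almost every translate of a lattice, the translate being chosen from a coset of a subtorus. We give a short proof of this theorem. The harmonic analysis and the induction in the original argument are replaced by the fact that a small translation hardly changes a set of positive measure. The proof applies equally to translates along irrational subspaces.
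\end{abstract}
\maketitle

\section{Introduction}\label{intro}
Which numbers can be approximated by the values of a continuous function $F:\bR^d\to\bR$ on a translated lattice? Shapira \cite{Sh} showed that, under natural assumptions on $F$ and on the orbit of the lattice under the symmetries of $F$, almost every translate gives a set of values which is dense in $F(\bR^d)$. The purpose of this paper is to give a short and elementary proof of his main theorem.

The idea is as follows. A set of translates of positive measure contains tiny configurations which look like longer and longer, finer and finer arithmetic progressions. The symmetries of $F$ magnify these to a whole line of translates. If the original translates all miss an interval of values, then so does the line, and the assumptions on $F$ forbid this.

The results, and their relation to earlier work, appear in \S\ref{results}. Our tool is the Line lemma of \S\ref{tools}, and the theorems are deduced from it in \S\ref{proofs}. Nothing is quoted from the literature in the proofs. The rest of this introduction sets up the terminology, which is that of \cite{Sh}.

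\subsection{Basic notions}
Let $G=\SL_d(\bR)$, and let $X_d=G/\SL_d(\bZ)$ be the space of lattices of covolume one in $\bR^d$. A \emph{grid} is a set $x+p$ with $x\in X_d$ and $p\in\bR^d$. The grids form the space $Y_d=(G\ltimes\bR^d)/(\SL_d(\bZ)\ltimes\bZ^d)$, and we write $\pi(x+p)=x$, so that $\pi^{-1}(x)$ is the torus $\bR^d/x$. The linear action on $\bR^d$ gives actions of $G$ on $X_d$ and $Y_d$ which commute with $\pi$.

Both spaces carry the quotient topology. Thus $x_n\to x$ means that $x_n=\eps_nx$ with $\eps_n\to e$ in $G$, and $y_n\to x+p$ means that $y_n=\eps_nx+p_n$ with $\eps_n\to e$ and $p_n\to p$. We use three consequences of this description.
\begin{enumerate}
\item[(T1)] If $y_n\to y$ and $v_n\to v$ in $\bR^d$, then $y_n+v_n\to y+v$.
\item[(T2)] If $y_n\to y$, then each vector of $y$ is a limit of vectors $q_n\in y_n$.
\item[(T3)] If $\pi(y_n)$ converges, then $y_n$ has a convergent subsequence.
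\end{enumerate}
The first two are immediate. For the third, let $x=\lim\pi(y_n)$ and write $y_n=\eps_n(x+p_n)$, with $\eps_n\to e$ and $p_n$ in a fixed bounded fundamental domain of $x$.

\begin{definition}
Fix a continuous $F:\bR^d\to\bR$. The \emph{value set} of a grid $y$ is $V_F(y)=\set{F(q):q\in y}$. The grid is \emph{DV} if $V_F(y)$ is dense in $F(\bR^d)$. If $\mu$ is a probability measure on $\pi^{-1}(x)$ and $\mu$-almost every grid is DV, the lattice $x$ is called \emph{$\mu$-almost surely grid-DV}.
\end{definition}

\subsection{Haar measures of subtori}\label{haar}
A subspace $U<\bR^d$ is \emph{rational} with respect to $x\in X_d$ if it has a basis of vectors of $x$. Its image in $\pi^{-1}(x)$ is then a subtorus, and $\lam_{w+U}$ denotes the translate by $w\in\bR^d$ of the Haar probability measure of this subtorus. In other words, $\lam_{w+U}$ is the image under $u\mapsto x+w+u$ of normalized Lebesgue measure on a fundamental domain of $U\cap x$ in $U$.

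\subsection{The invariance group}
The \emph{invariance group} $H_F$ is the identity component of $\set{g\in G:F\circ g=F}$. It satisfies
\begin{equation}\label{inv}
V_F(hy)=V_F(y)\qquad(h\in H_F,\ y\in Y_d).
\end{equation}
One calls $F$ \emph{noncompact} if $H_F$ is noncompact. A sequence is \emph{divergent} if none of its subsequences converges, and the orbit $H_Fx$ is \emph{nondivergent} if $h_nx$ converges for some divergent sequence $h_n\in H_F$.

\begin{definition}\label{nondeg}
A continuous function $F$ is \emph{nondegenerate} if
\begin{equation}\label{nd}
\set{F(q+u):q\in y,\ u\in V}=F(\bR^d)
\end{equation}
for all grids $y$ and all subspaces $\set{0}\ne V<\bR^d$.
\end{definition}

\begin{definition}
A sequence $h_n\in G$ is \emph{almost finite} with respect to a subspace $U$ if, for some sequence $\eps_n\to e$ in $G$, there are only finitely many distinct maps among the restrictions $\eps_nh_n|_U$.
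\end{definition}

\section{Examples and results}\label{results}
\subsection{Main theorem}
The following is the main result of \cite{Sh}, where it is Theorem 2.2.

\begin{theorem}[Shapira]\label{main}
Let $F:\bR^d\to\bR$ be nondegenerate and noncompact, and let $x\in X_d$ have a nondivergent $H_F$-orbit. Let $U$ be rational with respect to $x$, and let $w\in\bR^d$. Suppose that some divergent sequence $h_n\in H_F$, for which $h_nx$ converges, is not almost finite with respect to $U$. Then $x$ is $\lam_{w+U}$-almost surely grid-DV.
\end{theorem}

For $U=\bR^d$ the assumption on $h_n$ follows from nondivergence of the orbit; this case is \cite[Theorem 2.1]{Sh}. We shall obtain Theorem~\ref{main} from the next statement, in which $U$ need not be rational.

\begin{theorem}\label{general}
Let $F:\bR^d\to\bR$ be nondegenerate, let $y\in Y_d$, and let $U<\bR^d$ be any subspace. Suppose that $h_n\in H_F$ is a sequence such that $h_n\pi(y)$ converges and the restrictions $h_n|_U$ are unbounded. Then $y+u$ is DV for Lebesgue almost every $u\in U$.
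\end{theorem}

\begin{remarks}
\begin{enumerate}
\item The proof in \cite{Sh} is the only earlier proof of Theorem~\ref{main} known to us. It starts from a Mixing lemma, proved using characters, on weak$^*$ limits of images of Haar measures. A Coset lemma is then derived by induction on the dimensions of two tori, which deals with the failure of mixing, and is transferred to a varying lattice. Moshchevitin, Rao and Shapira \cite{MRS} develop this method further. Our proof uses none of these steps. From \cite{Sh} we keep the general plan, which is to find a line of grids in the limit and then to appeal to nondegeneracy.

\item A related result of \cite{Sh} says that the badly approximable targets of a nonsingular matrix form a Lebesgue null set. This has since received several other proofs \cite{BDGW2,Kim,KN,Mo}, which concern approximation by linear forms and do not treat a general $F$. Closest in spirit to our argument are the works of Beresnevich, Datta, Ghosh and Ward \cite{BDGW1,BDGW2} and of Koivusalo and Ward \cite{KW}. They too show that exceptional sets are small by examining them at small scales, through a scaling lemma and through porosity, respectively.

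\item As explained in \cite{MRS}, some of the applications in \cite[\S2.2, \S3.2]{Sh} are incorrect. The function considered there need not be nondegenerate: for example, $(q_1^2+q_2^2)|q_3|\ge\frac18$ on $\bZ^3+(0,\frac12,\frac12)+\bR e_1$. Theorem~\ref{main} itself is not affected.
\end{enumerate}
\end{remarks}

\subsection{The product of linear forms}
Let $d\ge2$ and $N(q)=q_1\cdots q_d$. The invariance group of $N$ is the group $A$ of positive diagonal matrices in $G$. To see that $N$ is nondegenerate, take a grid $y$, a vector $v\ne0$ and a number $c$. The grid contains vectors with arbitrarily large coordinates of any prescribed signs, so $c$ lies between $0$ and $N(q)$ for some $q\in y$. The polynomial $t\mapsto N(q+tv)$ has a real zero, and therefore takes the value $c$.

The following complements \cite[\S2.3]{Sh}, where only rational directions are allowed.

\begin{corollary}
Let $F=N$, let $x\in X_d$ have a nondivergent $A$-orbit, and let $u\in\bR^d$ have no zero coordinate. Then for every $y\in\pi^{-1}(x)$, the grid $y+su$ is DV for almost every $s\in\bR$.
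\end{corollary}
\begin{proof}
Take a divergent sequence $h_n\in A$ with $h_nx$ convergent. Some diagonal entry of $h_n$ is unbounded, and hence so is $h_nu$. Apply Theorem~\ref{general} with $U=\bR u$.
\end{proof}

\section{The Line and the Coset lemmas}\label{tools}
We begin with a variant of a classical observation of Steinhaus \cite{St}, Kestelman \cite{Ke}, and Borwein and Ditor \cite{BD}. The proof is the standard one. We write $m$ for Lebesgue measure on the subspace $U$.

\begin{lemma}\label{steinhaus}
Let $E\subset U$ be closed with $m(E)>0$, and let $u_n\to0$ in $U$. After passing to a subsequence, there is a point $p\in E$ such that, for each $t\in\bQ$, we have $p+tu_n\in E$ for all large $n$.
\end{lemma}
\begin{proof}
Intersecting with a large ball, we may assume that $E$ is compact. For $a\in U$ put $D(a)=\set{p\in E:p+a\notin E}$. Then
$$D(a)+a\subset\set{q\in U:0<\dist(q,E)\le\norm{a}}.$$
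The sets on the right are bounded and decrease to the empty set as $\norm a\downarrow0$. Hence $m(D(a))\to0$ as $a\to0$.

Write $\bQ=\set{t_1,t_2,\dots}$ and pass to a subsequence for which
$$\sum_{j=1}^n m\big(D(t_ju_n)\big)<2^{-n}m(E)\qquad(n\ge1).$$
The sets $D(t_ju_n)$ with $j\le n$ then have total measure less than $m(E)$. Any $p\in E$ outside their union has the required property.
\end{proof}

By a \emph{line} in $Y_d$ we mean a set $\set{z+tv:t\in\bR}$, where $z\in Y_d$ and $0\ne v\in\bR^d$. We produce one by expanding small differences inside a closed invariant set, a device familiar from Furstenberg's work \cite{Fu}.

\begin{lemma}[Line lemma]\label{line}
Let $y\in Y_d$, $U<\bR^d$ and $h_n\in G$ be such that $h_n\pi(y)$ converges and the restrictions $h_n|_U$ are unbounded. Let $B\subset Y_d$ be closed, with $h_nB\subset B$ for all $n$. If $E=\set{u\in U:y+u\in B}$ has positive measure, then $B$ contains a line.
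\end{lemma}
\begin{proof}
Choose $u\in U$ with $h_nu$ unbounded, and put $u_n=u/\norm{h_nu}$. The vectors $h_nu_n$ have length one, so along a subsequence
\begin{equation}\label{stretch}
u_n\to0\qquad\text{and}\qquad h_nu_n\to v\ne0.
\end{equation}
The set $E$ is closed by (T1). Take a point $p\in E$ and a further subsequence as in Lemma~\ref{steinhaus}. By (T3) we may also assume that $h_n(y+p)$ converges to a grid $z$.

Let $t\in\bQ$. For large $n$ the grid $y+p+tu_n$ lies in $B$, and so does its image under $h_n$. By (T1),
$$h_n(y+p+tu_n)=h_n(y+p)+t\,h_nu_n\longrightarrow z+tv.$$
Since $B$ is closed, $z+tv\in B$ for all rational $t$, and then for all real $t$.
\end{proof}

Note that we never had to locate the limit $z$. Only the displacements $t\,h_nu_n$ matter, which is why no equidistribution is needed.

The same reasoning reproves the Coset lemma of \cite[\S4]{Sh}. We record this for its own interest; it is not used in \S\ref{proofs}.

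\begin{lemma}[Coset lemma]
Let $U<\bR^{d_1}$ be rational with respect to $\bZ^{d_1}$, and let $\ga_n$ be integer $d_2\times d_1$ matrices with infinitely many distinct restrictions to $U$. Then there is a nontrivial subtorus $S\subset\bT^{d_2}$ such that, for almost every $p\in U$, the closure $C_p$ of the sequence $\ga_np$ in $\bT^{d_2}$ contains a coset of $S$.
\end{lemma}
\begin{proof}
Some integer vector of $U$ has infinitely many images under the $\ga_n$, and these form an unbounded set. As in \eqref{stretch}, we may pass to a subsequence and find $u_n\to0$ in $U$ with $\ga_nu_n\to v\ne0$. Let $S$ be the closure of the image of $\bR v$ in $\bT^{d_2}$.

Fix a countable base of open sets in $\bT^{d_2}$. If $C_p$ contains no coset of $S$, then its complement meets every coset. By compactness of $\bT^{d_2}/S$, this complement contains a finite union $O$ of basic sets which still meets every coset. There are countably many such $O$, so it suffices to show for each of them that the closed set $E=\set{p\in U:\ga_np\notin O\text{ for all }n}$ is null. If it is not, take $p$ and a subsequence as in Lemma~\ref{steinhaus}, with $\ga_np\to z$ in $\bT^{d_2}$. For $t\in\bQ$ we get $z+tv=\lim\ga_n(p+tu_n)\notin O$. Thus $z+S$ misses $O$, a contradiction.
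\end{proof}

\section{Proofs of Theorems \ref{general} and \ref{main}}\label{proofs}
\begin{proof}[Proof of Theorem~\ref{general}]
For each open interval $I$ which has rational endpoints and meets $F(\bR^d)$, let
$$B_I=\set{z\in Y_d:V_F(z)\cap I=\emptyset}.$$
The union of these countably many sets is the set of grids which are not DV. Each $B_I$ is closed, by (T2) and the continuity of $F$, and is $H_F$-invariant, by \eqref{inv}. It contains no line $\set{z+tv:t\in\bR}$, because \eqref{nd} with $V=\bR v$ gives $q\in z$ and $t\in\bR$ with $F(q+tv)\in I$. By the Line lemma, $\set{u\in U:y+u\in B_I}$ is null for every $I$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $x'=\lim h_nx$, and choose $\eps_n\to e$ with $\eps_nh_nx=x'$. Let $b_1,\dots,b_r\in x$ be a basis of $U$. If the restrictions $h_n|_U$ were bounded, all the vectors $\eps_nh_nb_i$ would lie in a bounded, hence finite, subset of the lattice $x'$. There would then be only finitely many maps $\eps_nh_n|_U$, contrary to the assumption that $h_n$ is not almost finite with respect to $U$.

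So Theorem~\ref{general} applies to $y=x+w$, and $x+w+u$ is DV for Lebesgue almost every $u\in U$. By the description of $\lam_{w+U}$ in \S\ref{haar}, the lattice $x$ is $\lam_{w+U}$-almost surely grid-DV.
\end{proof}

\end{document}
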